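\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof that lollipop graphs\\ are determined by their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lollipop is a cycle with one pendant path. Boulet and Jouve, completing work of Haemers, Liu and Zhang, proved that every lollipop is determined by its adjacency spectrum. The difficult case is that of a cycle of length $4$. We give a short proof of the whole theorem which needs no interlacing, no bound on eigenvalues and no numerical computation. It rests on an expansion of the matching polynomial and on an arithmetic property of the eigenvalues of a lollipop with a $4$-cycle.
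\end{abstract}

\section{Introduction}

Let $Q_G(X)$ be the characteristic polynomial of the adjacency matrix of a finite simple graph $G$. The graph $G$ is \emph{determined by its spectrum} if every graph with the same polynomial, connected or not, is isomorphic to $G$. This property is often hard to establish even for very simple graphs; see the survey \cite{DH}.

For $p\geq3$ and $k\geq1$, the \emph{lollipop} $L(p,k)$ consists of a cycle $C_p$, a path $P_k$ on $k$ vertices, and an edge joining the cycle to an end of the path. Haemers, Liu and Zhang \cite{HLZ} showed that $L(p,k)$ is determined by its spectrum for odd $p$, and asked about even $p$. Boulet and Jouve \cite{BJ0,BJ} proved it for all $p$. Their journal paper \cite{BJ} treats all $p\neq4$ together, and credits the case of even $p\geq6$ to Tayfeh-Rezaie. For $p=4$ we know of no proof other than theirs. As given in \cite{BJ0}, it first shows that a cospectral graph is connected, by means of interlacing, estimates of spectral radii and tables of computed eigenvalues. It then excludes four families of unicyclic graphs by a long case analysis, involving closed walks of lengths $6$, $8$ and $10$ and further numerical comparisons.

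We keep three ideas from their proof: closed walks of length $4$ control the degrees, the value $Q_G(2)$ is a useful invariant, and unicyclic candidates can be sorted by the number of vertices of degree $3$ on the cycle. Two other tools replace the rest. The first is that $L(4,k)$ has no eigenvalue $2\cos(\pi/h)$ with $h\geq3$, except possibly $\sqrt2$. This removes two of the four families at once. The second is an expansion of the matching polynomial. Its first terms give the information carried by closed walks of lengths $6$ and $8$, and its reduction modulo $2$ settles the last infinite families. Connectivity needs no separate proof.

Section \ref{basic} collects general facts and contains the easy case $p\neq4$, for which we claim no novelty. Section \ref{four} deals with $L(4,k)$.

We write $\delta(v)$ for the degree of $v$, $n_d$ for the number of vertices of degree $d$, and $c_r$ for the number of $r$-cycles. The length of a path is its number of edges. The tree $S_{a,b,c}$ consists of three paths of lengths $a,b,c\geq0$ issuing from one vertex. A \emph{node} is a vertex whose degree is not $2$. A \emph{thread} is either a path between two nodes with no inner node, or a cycle with exactly one node; in the second case it is \emph{closed}. If no component of a graph is a cycle, then its threads partition its edges. Finally, $[\mathcal P]$ is $1$ if the statement $\mathcal P$ is true and $0$ otherwise.

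\section{Basic results and the case $p\neq4$}\label{basic}

\subsection{Classical formulas}

The results quoted in this subsection can be found in \cite{CDS}. The spectrum determines the number of closed walks of each length. Hence it determines the number $n$ of vertices, the number $m$ of edges, and whether the graph is bipartite. The number of closed walks of length $4$ is $2\sum_v\delta(v)^2-2m+8c_4$. When $m=n$ this equals $6n+4\kappa(G)$, where
\begin{equation}\label{kappa}
\kappa(G)=2c_4+\sum_v\frac{(\delta(v)-1)(\delta(v)-2)}2=2c_4+n_0+n_3+3n_4+6n_5+\cdots.
\end{equation}
For a vertex $u$ we have
\begin{equation}\label{vertex}
Q_G=XQ_{G-u}-\sum_{v\sim u}Q_{G-u-v}-2\sum_{C\ni u}Q_{G-V(C)},
\end{equation}
where $C$ runs over the cycles through $u$. If $G$ consists of disjoint graphs $G_1,G_2$ and an edge joining $u\in G_1$ to $v\in G_2$, then
\begin{equation}\label{bridge}
Q_G=Q_{G_1}Q_{G_2}-Q_{G_1-u}Q_{G_2-v}.
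\end{equation}

We use the customary substitution $X=t+t^{-1}$, and put
\[
q=t^2,\qquad F_G=t^nQ_G(t+t^{-1}).
\]
For paths and cycles, $F_{P_r}=(1-q^{r+1})/(1-q)$ and $F_{C_p}=(1-t^p)^2$. In particular $Q_{P_r}(2)=r+1$ and $Q_{C_p}(2)=0$.

Sachs' theorem states that $Q_G=\sum_U(-1)^{e(U)}(-2)^{c(U)}X^{n-|V(U)|}$, where $U$ runs over the subgraphs that are vertex-disjoint unions of $e(U)$ edges and $c(U)$ cycles. The contribution to $F_G$ of the subgraphs without cycles is the transformed matching polynomial
\[
M_G=\sum_{\text{matchings }U}(-q)^{e(U)}(1+q)^{n-2e(U)}.
\]
Thus $F_G\equiv M_G\pmod2$, and if $G$ has no cycle of length less than $g$, then
\begin{equation}\label{sachs}
F_G\equiv M_G-2c_gt^g\pmod{t^{g+1}}.
\end{equation}

We record two consequences of (\ref{bridge}). First, $Q_{S_{1,b,c}}=XQ_{P_{b+c+1}}-Q_{P_b}Q_{P_c}$, so that
\begin{equation}\label{spider}
Q_{S_{1,b,c}}(2)=4-(b-1)(c-1),\qquad F_{S_{1,1,c}}=(1+q)(1+q^{c+2}).
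\end{equation}
In particular $2\cos\frac{\pi}{2c+4}$ is an eigenvalue of $S_{1,1,c}$.

Second, let $G$ be obtained by joining distinct vertices $u_i$ of a cycle to the roots $r_i$ of disjoint trees $T_i$. Put $x_i=Q_{T_i}(2)$ and $y_i=Q_{T_i-r_i}(2)$; a pendant path of length $l$ at $u_i$ gives $(x_i,y_i)=(l+1,l)$. Applying (\ref{bridge}) to each edge $u_ir_i$, we get
\begin{equation}\label{attwo}
Q_G(2)=\sum_{I\neq\emptyset}(-1)^{|I|}A_I\prod_{i\in I}y_i\prod_{i\notin I}x_i,
\end{equation}
where $A_I$ is the product of the lengths of the $|I|$ arcs into which the $u_i$, $i\in I$, cut the cycle.

\subsection{Expanding over the threads}

The next formula is of the kind introduced by Nagle \cite{N} for matchings in regular graphs, and now known as loop series \cite{CC,WF}. We prove directly the version that we need.

\begin{proposition}\label{expansion}
Let $G$ have as many edges as vertices, $N$ nodes, and no component that is a cycle. Then
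\[
(1-q)^NM_G=\sum_S(-1)^{\tau(S)}q^{|S|}\prod_{\text{nodes }v}f(\delta(v),j_v),\qquad f(d,j)=1-j-(d-j-1)q.
\]
Here $S$ runs over the edge sets that are unions of threads, $\tau(S)$ is the number of threads in $S$, and $j_v$ is the number of edges of $S$ at $v$.
\end{proposition}

\begin{proof}
Both sides are polynomials in $q$, so we may assume $q<0$. Attach to the edges independent random variables $z_e$, equal to $1$ with probability $-q/(1-q)$ and to $q$ with probability $1/(1-q)$. Then $\mathbb Ez_e=0$ and $\mathbb Ez_e^2=-q$. When $\prod_v(1+q-\sum_{e\ni v}z_e)$ is expanded, a term has nonzero mean only if every edge chosen by one of its ends is also chosen by the other. The chosen edges then form a matching, so the product has mean $M_G$. Conditioning instead on $S=\{e:z_e=1\}$ gives
\[
(1-q)^nM_G=\sum_{S\subseteq E(G)}(-q)^{|S|}\prod_vf(\delta(v),j_v).
\]
Now $f(2,0)=1-q$, $f(2,1)=0$ and $f(2,2)=-(1-q)$. So only unions of threads contribute, and the vertices of degree $2$ supply the factor $(-1)^{|S|-\tau(S)}(1-q)^{n-N}$.
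\end{proof}

\begin{corollary}\label{modtwo}
Suppose moreover that $G$ has $N'$ vertices of odd degree, and that all the others have degree $0$ or $2$. Let $o(S)$ be the number of vertices $v$ with $j_v$ odd. Then
\[
(1+q)^{N'}F_G\equiv W_G\pmod 2,\qquad\text{where }W_G=\sum_Sq^{|S|+o(S)}
\]
and $S$ runs over the unions of threads.
\end{corollary}

\begin{proof}
For odd $d$ we have $f(d,j)\equiv q^{[j\text{ odd}]}\pmod2$. An isolated vertex contributes a factor $1+q$ to both sides of proposition \ref{expansion} modulo $2$, and this factor can be cancelled.
\end{proof}

\subsection{Cospectral lollipops are isomorphic}

By (\ref{bridge}) we have $F_{L(p,k)}=F_{C_p}F_{P_k}-qF_{P_{p-1}}F_{P_{k-1}}$. Hence $Q_{L(p,k)}(2)=-pk$ and
\begin{equation}\label{lollipop}
(1-q)^2F_{L(p,k)}=(1-t^p)\bigl(1-2q-t^p+q^{k+2}+t^pq^{k+1}(2-q)\bigr).
\end{equation}
This gives at once the following result of \cite{HLZ}.

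\begin{proposition}\label{distinct}
If $p<p'$, then $L(p,k)$ and $L(p',k')$ are not cospectral.
\end{proposition}

\begin{proof}
The coefficient of $t^p$ in (\ref{lollipop}) is $-2+[2k+4=p]<0$. In the corresponding polynomial for $L(p',k')$ it is $[2k'+4=p]\geq0$.
\end{proof}

\subsection{Lollipops with $p\neq4$ are determined by their spectra}

\begin{theorem}\label{easy}
Let $G$ be cospectral with $L(p,k)$. If $p\neq4$, or if $G$ has a $4$-cycle, then $G$ is isomorphic to $L(p,k)$.
\end{theorem}

\begin{proof}
Since $Q_G(2)\neq0$, no component of $G$ is a cycle. The average degree is $2$, so some vertex has degree at least $3$. We have $\kappa(G)=\kappa(L(p,k))=1+2[p=4]$. Under either hypothesis, (\ref{kappa}) gives $n_0+n_3+3n_4+\cdots\leq1$. Thus one vertex has degree $3$ and the others have degree $1$ or $2$. By the degree sum there is exactly one leaf. The thread starting at this leaf ends at the vertex of degree $3$, whose other two edges lie on a closed thread. So $G$ is a lollipop, and proposition \ref{distinct} applies.
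\end{proof}

\section{Lollipops with $p=4$ are determined by their spectra}\label{four}

In sections \ref{tools}--\ref{two} we assume, aiming at a contradiction, that \emph{$G$ is cospectral with $L(4,k)$ and has no $4$-cycle}. Then $G$ is bipartite, has $n=k+4$ vertices and $n$ edges, and no component of $G$ is a cycle. As $G$ contains a cycle, of length at least $6$, we have $n\geq7$. The letter $p$ will now denote the length of a cycle of $G$.

\subsection{Tools}\label{tools}

The formulas for the lollipop give
\begin{align}
Q_G(2)&=-4k=-4(n-4),\label{value}\\
(1-q)^2F_G&=(1-q^2)\bigl(1-2q-q^2+q^{n-2}(1+2q-q^2)\bigr),\label{poly}\\
(1+q)^2F_G&\equiv(1+q^4)(1+q^{n-2})\pmod2.\label{parity}
\end{align}

\begin{lemma}\label{cosine}
If $2\cos(\pi/h)$ is an eigenvalue of $G$ for an integer $h\geq3$, then $h=4$ and $k$ is odd.
\end{lemma}

\begin{proof}
The last factor of (\ref{poly}) vanishes at $q=e^{2\pi i/h}$, hence at every primitive $h$-th root of unity $q$. With $\zeta=q^{n-2}$ and $s=\operatorname{Im}q$, this says that $(1+\zeta)(1+2q-q^2)=4q$, that is,
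\[
(1+\zeta)(1-is)=2.
\]
Taking squared moduli, we see that the algebraic integer $\eta=\zeta+\zeta^{-1}-1$ equals $\frac4{1+s^2}-3$.

If $h\neq4$, then $0<s^2<1$ for every choice of $q$, so all conjugates of $\eta$ lie in $(-1,1)$. Their product is an integer, whence $\eta=0$. But then $(q-q^{-1})^2=-4s^2=-4/3$, which is not an algebraic integer. So $h=4$. Taking $q=i$ gives $i^{k+2}=\zeta=i$, and $k$ is odd.
\end{proof}

\begin{lemma}\label{closed}
The graph $G$ has no closed thread.
\end{lemma}

\begin{proof}
Let $C=v_0v_1\cdots v_{p-1}$ be a closed thread with node $v_0$, where $p=2h\geq6$. The vector equal to $\sin(\pi j/h)$ at $v_j$ and to $0$ outside $C$ is an eigenvector of $G$ for $2\cos(\pi/h)$. By lemma \ref{cosine}, $p=8$ and $k$ is odd.

Apply (\ref{vertex}) at $v_0$. The first term and the terms coming from $v_1$, $v_7$ and $C$ add up to $Q_{C_8}Q_{G-V(C)}$, which vanishes at $2$. Every other term is divisible by $Q_{P_7}$. Hence $Q_{P_7}(2)=8$ divides $Q_G(2)=-4k$, a contradiction.
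\end{proof}

\subsection{The shape of $G$}

\begin{proposition}\label{degrees}
The nodes of $G$ are three vertices of degree $3$ and three leaves.
\end{proposition}

\begin{proof}
Since $\kappa(G)=3$, all degrees are at most $4$ and $n_0+n_3+3n_4=3$. The degree sum gives $n_1=n_3+2n_4-2n_0$. If $n_4=1$, the only other nodes are two leaves, so there is a closed thread, against lemma \ref{closed}. Hence $n_4=0$, $n_3=3-n_0$ and $n_1=3-3n_0$. It remains to exclude $n_0=1$.

In that case lemma \ref{closed} shows that $G$ consists of an isolated vertex and two vertices joined by three threads, of lengths $a,b,c$ with $a+b+c=n$. Then
\[
W_G=1+q^{a+2}+q^{b+2}+q^{c+2}+q^{a+b}+q^{a+c}+q^{b+c}+q^{n+2}.
\]
By corollary \ref{modtwo} and (\ref{parity}), the term $q^4$ occurs in $W_G$. As there is no $4$-cycle, we may assume $a=2$. Apply (\ref{vertex}) at the middle vertex of that thread. With the factor $2$ from the isolated vertex, we get $Q_G(2)=2\bigl(0-2(b+c)-2b-2c\bigr)=-8(n-2)$. This contradicts (\ref{value}).
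\end{proof}

Let $m_{ij}$ be the number of edges whose ends have degrees $i$ and $j$. For a node $v$ put $\varepsilon_v=\delta(v)-2=\pm1$. Let $\sigma$ be the sum of $\varepsilon_u\varepsilon_v$ over the paths of length $2$ whose ends $u,v$ are nodes.

\begin{proposition}\label{counts}
The graph $G$ has no $6$-cycle, $m_{11}=0$, and
\begin{align}
m_{13}&=2+m_{33},\label{first}\\
\sigma+2c_8&=2-2m_{33}.\label{second}
\end{align}
\end{proposition}

\begin{proof}
We use proposition \ref{expansion} modulo $q^5$. Only sets $S$ with at most four edges matter, and these are forests. Each leaf $v$ of such a forest is a node and contributes the factor $f(\delta(v),1)=-\varepsilon_vq$. So, apart from $S=\emptyset$, only paths of length $1$ or $2$ between two nodes $u,v$ remain. Since $f(1,0)=1$, $f(3,0)=1-2q$ and $f(3,2)=-1$, such a path contributes $-\varepsilon_u\varepsilon_vq^{|S|+2}(1-2q)^r$, where $r$ is the number of vertices of degree $3$ off the path. Therefore
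\[
(1-q)^6M_G\equiv(1-2q)^3+q^3\bigl(m_{13}(1-4q)-m_{33}(1-2q)-m_{11}(1-6q)\bigr)-\sigma q^4\pmod{q^5}.
\]
On the other hand, (\ref{poly}) and $n\geq7$ give
\[
(1-q)^6F_G\equiv1-6q+12q^2-6q^3-10q^4\pmod{q^5}.
\]
Comparing the coefficients of $q^3$ by means of (\ref{sachs}), we find $m_{13}=2+m_{33}+m_{11}+2c_6$. There are three leaves, so $m_{13}+2m_{11}\leq3$. This forces $m_{11}=c_6=0$ and proves (\ref{first}). The coefficients of $q^4$ now give $-4m_{13}+2m_{33}-\sigma-2c_8=-10$, which is (\ref{second}).
\end{proof}

\begin{corollary}\label{shape}
The graph $G$ has one of the two forms of figure \ref{forms}, and its cycle has even length $p\geq8$.
\end{corollary}

\begin{proof}
By (\ref{first}), at least two of the three leaves are adjacent to vertices of degree $3$. So no thread joins two leaves, and there are three pendant threads. The three other threads form a multigraph on the vertices of degree $3$, which has no loop by lemma \ref{closed}. It is a triangle, a double edge with an adjacent single edge, or a triple edge. The first two cases are those of the figure. In the last case the third vertex carries all three pendant threads, so $G$ has a component $S_{1,1,c}$ with $c\geq1$. Its eigenvalue $2\cos\frac\pi{2c+4}$ is excluded by lemma \ref{cosine}.
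\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},font=\small]
\node[v,label=below:$u_1$] (u1) at (0,0) {};
\node[v,label=below:$u_2$] (u2) at (2.4,0) {};
\node[v,label=left:$u_3$] (u3) at (1.2,1.4) {};
\node[v] (x1) at (-1.1,0) {};
\node[v] (x2) at (3.5,0) {};
\node[v] (x3) at (3.2,1.4) {};
\draw (u1)--node[below]{$a$}(u2);
\draw (u1)--node[left]{$b$}(u3);
\draw (u2)--node[right]{$c$}(u3);
\draw (u1)--node[above]{$1$}(x1);
\draw (u2)--node[above]{$1$}(x2);
\draw (u3)--node[above]{$l$}(x3);
\node[v] (z) at (5.3,0.7) {};
\node[v,label=below left:$v$] (v) at (6.8,0.7) {};
\node[v,label=below right:$u$] (u) at (8.8,0.7) {};
\node[v,label=below:$w$] (w) at (10.4,0.7) {};
\node[v] (y1) at (11.3,1.4) {};
\node[v] (y2) at (11.9,0.1) {};
\draw (z)--node[above]{$l$}(v);
\draw (v) to[bend left=60] node[above]{$a$} (u);
\draw (v) to[bend right=60] node[below]{$b$} (u);
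\draw (u)--node[above]{$\alpha$}(w);
\draw (w)--node[above left]{$1$}(y1);
\draw (w)--node[below]{$\beta$}(y2);
\end{tikzpicture}
\caption{The two remaining forms. Each line is a thread, labelled by its length.}
\label{forms}
\end{figure}

\subsection{Three vertices of degree $3$ on the cycle}

\begin{proposition}\label{notthree}
The graph $G$ does not have the first form of figure \ref{forms}.
\end{proposition}

\begin{proof}
Here $p=a+b+c$ and $n=p+l+2$. Put $s=a(b+c)$. Formula (\ref{attwo}) gives
\[
Q_G(2)=-p(8l+4)+(l+1)s+2l(s+2bc)-labc,
\]
so that (\ref{value}) becomes
\begin{equation}\label{triangle}
s-8=l\bigl(8p-4-3s+(a-4)bc\bigr).
\end{equation}
Let $r$ be the number of the arcs $a,b,c$ that have length $2$. By (\ref{first}), either $l=1$ and exactly one arc has length $1$, in which case $\sigma=r-2$; or $l\geq2$ and no arc has length $1$, in which case $\sigma=r-[l=2]$. In both cases (\ref{second}) reads
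\[
r+2c_8=2+[l=2].
\]

If $p=8$, then $r=[l=2]$. Up to symmetry, $(a,b,c,l)$ is $(1,3,4,1)$, $(2,3,3,2)$ or $(3,2,3,2)$. Equation (\ref{triangle}) then reads $-1=3$, $4=12$ or $7=18$.

So $p\geq10$. Then $r\leq2$, whence $r=2$ and $l\neq2$. If $a=2$, say $a=b=2$, then (\ref{triangle}) is $p-6=l(12-p)$. As $p$ is even, this forces $p=10$ and $l=2$, a contradiction.

Hence $b=c=2$, and $a\geq6$ is even. Delete $u_3$, its pendant path, and the midpoint of the arc $a$. What remains is two copies of $S_{1,1,a/2-1}$, exchanged by a reflection of $G$ that fixes the deleted vertices. Put an eigenvector for $2\cos\frac\pi{a+2}$ on one copy, the negative of its mirror image on the other, and $0$ elsewhere. This is an eigenvector of $G$, against lemma \ref{cosine}.
\end{proof}

\subsection{Two vertices of degree $3$ on the cycle}\label{two}

\begin{proposition}\label{nottwo}
The graph $G$ does not have the second form of figure \ref{forms}.
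\end{proposition}

\begin{proof}
Here $p=a+b$ and $n=p+l+\alpha+\beta+1$. Assume $a\leq b$ and put
\[
\rho=2p-ab=4-(a-2)(b-2).
\]
Since $p\geq8$ is even, for $a\geq3$ we have $\rho\in\{0,1\}$ if $p=8$, and $\rho<0$ otherwise. By (\ref{spider}), the two numbers attached in (\ref{attwo}) to the tree hanging from $u$ are
\[
x=4-(\alpha-2)(\beta-1),\qquad y=4-(\alpha-3)(\beta-1).
\]
(If $\alpha=1$, deleting the root leaves $P_1$ and $P_\beta$, and the formula for $y$ still holds.) Now (\ref{attwo}) and (\ref{value}) give
\begin{equation}\label{digon}
plx+\bigl(p(l+1)-abl\bigr)y=4(p+l+\alpha+\beta-3).
\end{equation}

\emph{Case $\beta\geq2$.} By (\ref{first}), $l=1$ and $a,\alpha\geq2$. Then (\ref{second}) reads $[a=2]+[\alpha=2]-[\beta=2]+2c_8=2$. So $a=2$ or $p=8$, and therefore $\rho\in\{0,1,4\}$. Equation (\ref{digon}) is
\[
px+\rho y=4p+4(\alpha+\beta-2).
\]
If $\alpha\geq3$, the left side is at most $3p+16$ and the right side at least $4p+12$, which is impossible. If $\alpha=2$, we get $\rho(\beta+3)=4\beta$, which fails for all three values of $\rho$.

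\emph{Case $\beta=1$.} Now $x=y=4$, and (\ref{digon}) is
\begin{equation}\label{alpha}
\alpha=2+l(\rho-1).
\end{equation}
Let $H$ be obtained from $G$ by deleting the two leaves at $w$. By (\ref{bridge}), $Q_G=X^2Q_H-2XQ_{H-w}$, so $F_G\equiv(1+q)^2F_H\pmod2$. Corollary \ref{modtwo} and (\ref{parity}) then give
\begin{equation}\label{target}
W_H\equiv(1+q^4)(1+q^{p+l+\alpha})\pmod2.
\end{equation}
The graph $H$ is a cycle with two pendant paths. Sorting the sets $S$ according to whether they contain an even or an odd number of the two arcs, we find
\[
W_H=(1+q^p)(1+q^{l+2})(1+q^{\alpha+2})+q^2(q^a+q^b)(1+q^l)(1+q^\alpha).
\]
\begin{itemize}
\item If $a=1$, then $l=1$ by (\ref{first}), and $\alpha=p+2$ by (\ref{alpha}). Modulo $2$ and $q^{p+1}$ we have $W_H\equiv1+q^4+q^p$, against (\ref{target}).
\item If $a=2$, then $\alpha=3l+2$ by (\ref{alpha}). Modulo $2$ and $q^{l+3}$ we have $W_H\equiv1+q^4+q^{l+2}$, against (\ref{target}).
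\item If $a\geq3$, then (\ref{alpha}) and $\alpha\geq1$ force $\rho\geq0$. So $p=8$, and either $\alpha=l=1$ or $\alpha=2$. In the first case $\sigma=-1$ is odd. In the second, $\sigma=2-[l=2]$, so that $\sigma+2c_8\geq3$. Both contradict (\ref{second}).\qedhere
\end{itemize}
\end{proof}

\subsection{Main theorem}

\begin{theorem}
For all $p\geq3$ and $k\geq1$, every graph cospectral with $L(p,k)$ is isomorphic to $L(p,k)$.
\end{theorem}

\begin{proof}
By theorem \ref{easy}, a counterexample would be cospectral with $L(4,k)$ and have no $4$-cycle. It would then have one of the two forms of corollary \ref{shape}, and these are excluded by propositions \ref{notthree} and \ref{nottwo}.
\end{proof}

\noindent\textbf{Remark.} The theorem also holds for $L(p,0)=C_p$. If $p\neq4$, a cospectral graph has $\kappa=0$ and average degree $2$, so it is $2$-regular; it is connected because the eigenvalue $2$ is simple. If $p=4$, the only other graph with four vertices and four edges contains a triangle.

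\section{Conclusion}

The invariant $\kappa$ reduces the theorem to showing that a graph cospectral with $L(4,k)$ has a $4$-cycle. For this it is enough to read the single polynomial (\ref{poly}) in four ways: near $q=1$, which gives $Q_G(2)$, at the other roots of unity, modulo $q^5$, and modulo $2$. Since the expansion of proposition \ref{expansion} has a number of terms that depends only on the number of threads, the same approach may be useful for other graphs in which most vertices have degree $2$.

\end{document}
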